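\documentclass[11pt,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hd}{\hat{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\epsilon}
\newcommand{\andd}{\quad\text{and}\quad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
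\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fill}{Fill}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Minimal Cocycles and Cheeger Constants]{Minimal Cocycles and Cheeger Constants of Sampled Vietoris--Rips Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the continuum limit of the counting norm on cochains of Vietoris--Rips complexes built from random samples of a compact manifold. In every degree $k$, with coefficients in $\Z$ or $\F_p$, the rescaled norm $\Gamma$-converges almost surely to the density-weighted mass of flat chains of codimension $k$, provided that the scale tends to zero and the average degree grows faster than $\log n$. The main tool is an interpolation theorem which turns an arbitrary cochain into a chain on the manifold. It follows that the smallest cocycles in a cohomology class subconverge to mass-minimizing cycles, in every codimension. It also follows that cosystoles, and the higher-dimensional Cheeger constants of Linial--Meshulam and Gromov, converge to the systoles and isoperimetric constants of the manifold.
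\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

A Vietoris--Rips (VR) complex built on a dense sample of a manifold $M$ has the cohomology of $M$ \cite{hausmann,latschev}. It also carries quantitative information, since a cochain has a size: the number of simplices on which it is nonzero, counted with multiplicity for integer coefficients. Two basic optimization problems are posed in terms of this size. The first asks for the smallest cocycle in a cohomology class, which localizes a topological feature of the data. The second asks how small a coboundary can be in comparison with its smallest primitive. The optimal values are the cosystoles and Cheeger constants on which the theory of high-dimensional expanders is built \cite{linial-meshulam,meshulam-wallach,gromov}. Both problems depend only on the abstract complex. What do they measure about $M$?

For cuts in graphs the answer is known. Garc\'ia Trillos and Slep\v{c}ev \cite{gts} showed that the size of a cut in a random geometric graph $\Gamma$-converges to a weighted perimeter, and this leads to the consistency of Cheeger cuts \cite{gtsblb,muller-penrose,gtmt}. In higher degrees, Lee and Maggs \cite{lee-maggs} recently compared the geometry of cochains on sampled VR complexes with that of $M$. They proved that weighted inner products of discretized smooth forms converge, and left open the passage from arbitrary cochains back to the manifold. Such a passage is needed for any minimization problem, because a minimizer is not known in advance to be a discretization. In this article we construct it for the counting norm, and we answer the question above in every degree. \medskip

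\textbf{Contributions and Outline.} Let $M\subset\R^N$ be a compact connected $m$-manifold without boundary, and let $X_\eps$ be the VR complex at scale $\eps=\eps_n$ of $n$ i.i.d.\ samples from a positive continuous density $\rho$. The coefficient ring $G$ is $\Z$ with its absolute value, or $\F_p$ with $|g|=1$ for $g\neq0$. We assume that $M$ is oriented unless $G=\F_2$. The only condition on the scale is
\begin{equation}\label{eq:scale}
\eps_n\to0\andd \frac{n\eps_n^m}{\log n}\to\infty .
\end{equation}
For a cochain $c\in C^k(X_\eps;G)$ and a flat $G$-chain $T$ of codimension $k$ in $M$, set
\begin{equation}\label{eq:norms}
|c|_1=\sum_{\sigma}|c(\sigma)|,\qquad
\|c\|_n=\frac{(k+1)!}{n^{k+1}\eps^{k(m+1)}}\,|c|_1,\qquad
\bM_\rho(T)=\int\rho^{k+1}\,d\|T\|,
\end{equation}
where $\sigma$ runs over the $k$-simplices and $\|T\|$ is the mass measure of $T$. Section~\ref{sec:prelim} recalls what we need about flat chains. In Section~\ref{sec:discretization} we discretize $T$ by recording its intersection number with each $k$-simplex, and we use this to define convergence of cochains to a chain. Section~\ref{sec:main} contains the main results.

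\begin{theorem}[Informal]
Let $0\leq k\leq m$. There is a constant $\gamma_k^G>0$, depending only on $m$, $k$ and $G$, such that almost surely the following hold.
\begin{enumerate}
\item \emph{\textbf{(Interpolation)}} Every $k$-cochain is close in flat norm to the discretization of a chain of codimension $k$ with controlled mass and boundary mass.
\item \emph{\textbf{(Compactness)}} If $\|c_n\|_n+\|\hd c_n\|_n$ is bounded, a subsequence converges to a rectifiable chain.
\item \emph{\textbf{($\Gamma$-Convergence)}} The norms $\|\cdot\|_n$ $\Gamma$-converge to $\gamma_k^G\,\bM_\rho$.
\end{enumerate}
\end{theorem}

The precise statements are Theorem~\ref{thm:interpolation}, Corollary~\ref{cor:compactness} and Theorem~\ref{thm:gamma}. The two theorems are proved in Sections~\ref{sec:interpolation_proof} and~\ref{sec:gamma_proof}. The constant $\gamma_k^G$ is an explicit Euclidean moment for $G=\Z$ in all degrees, and for $G=\F_p$ in degrees $k\leq2$. In the remaining cases we give a cell formula and explicit positive bounds, but we do not know its value. We do not obtain rates of convergence.

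Section~\ref{sec:applications} treats the two optimization problems. A class $\alpha\in H_{m-k}(M;G)$ determines, by Poincar\'e duality, a class $\alpha_n\in H^k(X_\eps;G)$. The first consequence, proved in Theorem~\ref{thm:plateau}, is that counting simplices solves the homological Plateau problem.

\begin{corollary}
Almost surely, for every $0\leq k\leq m$ and every $\alpha\in H_{m-k}(M;G)$,
\[
\min_{c\in\alpha_n}\|c\|_n\longrightarrow\gamma_k^G\,\min_{T\in\alpha}\bM_\rho(T),
\]
and every sequence of minimal cocycles has a subsequence converging to a minimizing cycle.
\end{corollary}

For $G=\F_p$ and $0\leq k\leq m-1$, the \emph{$k$-th Cheeger constants} of $X_\eps$ and of $M$ are
\begin{equation}\label{eq:cheeger}
h^k(X_\eps)=\min_{\hd c\neq0}\frac{|\hd c|_1}{\min_{\hd z=0}|c-z|_1}
\andd
h^k(M)=\inf_{B\neq0}\frac{\bM_\rho(B)}{\inf_{\partial T=B}\bM_\rho(T)} .
\end{equation}
Here $c$ and $z$ are $k$-cochains, and $B$ runs over the boundaries of finite mass and codimension $k+1$. When the reduced cohomology vanishes in degree $k$, the number $h^k(X_\eps)$ is the coboundary expansion. For $k=0$ and $p=2$ it is the Cheeger constant of the graph. The second consequence is proved in Theorem~\ref{thm:cheeger}.

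\begin{corollary}
Let $G=\F_p$. Almost surely, for every $0\leq k\leq m-1$,
\[
\frac{h^k(X_{\eps_n})}{n\eps_n^{m+1}}\longrightarrow\frac{\gamma_{k+1}^G}{(k+2)\,\gamma_k^G}\,h^k(M)\in(0,\infty).
\]
\end{corollary}

For example, for a uniform sample of a surface, with $k=1$ and $p=2$, the limit is $5\pi/48$ divided by the product of the area and the intrinsic diameter (Remark~\ref{rem:surface}). We also show that the linear programming relaxation of the minimal cocycle problem can miss the minimal area by a fixed factor (Remark~\ref{rem:lp}). \medskip

\textbf{Related Work.} The consistency of Cheeger cuts was raised in \cite{app} and proved for Euclidean domains in \cite{gtsblb}. M\"uller and Penrose \cite{muller-penrose} reached the range \eqref{eq:scale} in all dimensions, and \cite{gtmt} gives rates on manifolds. These results concern $0$-cochains and their coboundaries, so the case $k=0$ of the last corollary is essentially theirs. Higher Cheeger constants are studied in \cite{skm,kozlov-meshulam}, and \cite{kozlov-meshulam} suggests using them for topological inference from samples; see \cite{ejz} for a survey of discrete-to-continuum questions. We know of no earlier continuum limit for $h^k$ with $k\geq1$, or for minimal cocycles of degree $k\geq2$, on sampled complexes. Discrete Plateau problems on prescribed meshes, with cells weighted by volume, are treated in \cite{sullivan,dhk}.

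Mass in higher codimension also arises as a $\Gamma$-limit of Ginzburg--Landau energies \cite{abo,canevari-orlandi} and, in codimension two, of a fractional mass \cite{cfp}. Those energies are defined through maps into a target space. Kangasniemi \cite{kangasniemi} computes limits of nonlocal norms of the cochains obtained by integrating a given form over simplices. As in \cite{lee-maggs}, this concerns the discretization direction.

Several ingredients of our proofs have antecedents. Averaging over random chain homotopies is the method of \cite{meshulam-wallach,gromov}, and restriction to random subcomplexes is used in \cite{dikstein-dinur}. Lemma~\ref{lem:contractible} adapts the radial collapsing arguments of \cite{hausmann,kahle,muller-stehlik}. The partitions in Lemma~\ref{lem:iid} follow \cite{muller-penrose,calder-gt}, and the cutoff in Lemma~\ref{lem:patch_lower} is De Giorgi's averaging argument. Lemma~\ref{lem:fill}(3) uses cancellation modulo $p$ on a grid, as in \cite{guth}. Our calibration rests on the symmetry which Lee and Maggs use for the codifferential \cite[Section~7.1]{lee-maggs}; for $k=1$ compare \cite{pagliari}. \medskip

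\textbf{Notations and Conventions.} We write $A\ls B$ if $A\leq CB$ with $C$ depending only on $M$, $\rho$ and $G$, and $A\asymp B$ if also $B\ls A$. Balls and diameters refer to the ambient distance unless stated otherwise. Statements about $X_\eps$ are made for all sufficiently large $n$. When $G=\F_2$, signs and orientations are to be ignored. Appendix~\ref{app:notation} lists the notation. \medskip

\textbf{AI Use Statement.} This article, including its proofs, was produced by an AI system (Claude).

\section{Geometric Preliminaries}\label{sec:prelim}

We keep the assumptions on $M$, $\rho$ and $G$ from the introduction, with $M$ smooth and $m\geq1$, and we set $\mu=\rho\vol_M$. Let $\pi$ be the nearest point projection onto $M$, which is smooth on a tubular neighbourhood. The convex hull of a subset of $M$ of small diameter $r$ lies within $O(r^2)$ of $M$.

\subsection{Flat Chains and Fillings}
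Let $\cR^k$ be the group of flat $G$-chains of dimension $m-k$ which are supported in $M$ and have finite mass $\bM$. For $G=\Z$ these are the integer rectifiable currents. We have $\cR^k=0$ unless $0\leq k\leq m$. The flat norm of $T\in\cR^k$ is
\[
\bF(T)=\inf\{\bM(R)+\bM(S):T=R+\partial S,\ R\in\cR^k,\ S\in\cR^{k-1}\},
\]
and it vanishes only for $T=0$. To match the signs of cochains, we write $dT=(-1)^{k+1}\partial T$. We use the following standard facts; see \cite[Sections~4.1, 4.2 and~4.4]{federer} and \cite{fleming,white-deformation,white-rectifiability}.
\begin{enumerate}
\item[(G1)] \emph{Rectifiability.} Each $T\in\cR^k$ is given by a multiplicity $\theta:\Sigma\to G$, where $\Sigma$ is a countable disjoint union of Borel subsets of oriented $C^1$ submanifolds of $M$ of dimension $m-k$. Its mass measure is $\|T\|=|\theta|\,\cH^{m-k}|_\Sigma$. Lipschitz pushforwards commute with $\partial$, and are computed by adding signed multiplicities over preimages.
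\item[(G2)] \emph{Compactness.} If $\bM(T_n)+\bM(\partial T_n)$ is bounded, then a subsequence converges in $\bF$ to a chain $T$ with $\bM(T)+\bM(\partial T)<\infty$.
\item[(G3)] \emph{Homology.} The chains with $\bM(T)+\bM(\partial T)<\infty$ compute $H_\bullet(M;G)$.
\item[(G4)] \emph{Deformation.} For every small $r>0$, every cycle $Z\in\cR^k$ can be written as $Z=\pi_\#P+\partial S$ with $S\in\cR^{k-1}$. Here $P$ is a cycle made of faces of the cubical grid $r\Z^N$ lying within $O(r)$ of $M$, and $\bM(P)\ls\bM(Z)$ and $\bM(S)\ls r\,\bM(Z)$.
\end{enumerate}
For a cycle $Z$ we set $\Fill(Z)=\inf\{\bM_\rho(S):dS=Z\}$, which is infinite unless $Z$ is a boundary.

\begin{lemma}\label{lem:fill}
Let $\eta>0$.
\begin{enumerate}
\item Every cycle $Z$ of sufficiently small mass satisfies $\Fill(Z)\leq\eta\,\bM(Z)$.
\item If $Z_n$ are cycles and $\bF(Z_n)\to0$, then $\Fill(Z_n)\to0$.
\item If $G=\F_p$, there is a constant $C_\eta$ such that $\Fill(B)\leq\eta\,\bM(B)+C_\eta$ for every boundary $B$.
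\end{enumerate}
\end{lemma}
\begin{proof}
Fix $r$ so small that $\bM_\rho(S)\leq\eta\,\bM(Z)$ in (G4). A nonzero grid chain has mass at least $r^{m-k}$, so $P=0$ when $\bM(Z)$ is small. This proves (1). For (2), write $Z_n=R_n+\partial S_n$ with $\bM(R_n)+\bM(S_n)\to0$, and apply (1) to the cycles $R_n$. If $G$ is finite, only finitely many $P$ can occur for this $r$. We obtain (3) by taking $C_\eta$ to be the largest finite value of $\Fill(\pi_\#P)$.
\end{proof}

\subsection{Triangulations and Dual Cells}\label{ssec:dual}
Fix a smooth triangulation of $M$. Its edgewise subdivisions have finitely many shapes of simplices \cite{edelsbrunner-grayson}. For every small $h>0$ they therefore provide a triangulation $K=K_h$ with the following properties. Its simplices have diameter at most $h$. A ball of radius $h$ meets a bounded number of them. The barycentric dual cell $\tau^*$ of a $k$-simplex $\tau$ has $\bM(\tau^*)\ls h^{m-k}$.

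We orient $\tau^*$ so that $\tau$ followed by $\tau^*$ gives the orientation of $M$. The map
\begin{equation}\label{eq:duality}
\cP:C^k(K;G)\to\cR^k,\qquad\cP a=\sum_\tau a(\tau)\,\tau^*,
\end{equation}
intertwines the simplicial coboundary with $d$, and it induces the Poincar\'e duality isomorphism $H^k(M;G)\cong H_{m-k}(M;G)$.

\section{Discretization and Norms on the VR Complex}\label{sec:discretization}

Let $X=X^{(n)}=\{x_1,\ldots,x_n\}\subset M$. The simplices of $X_\eps$ are the subsets of $X$ of diameter less than $\eps$. We regard a cochain as an alternating function of ordered tuples $\by=(y_0,\ldots,y_k)$ which vanishes when a vertex is repeated. For cochains, and for any other function of tuples, we write
\[
\hd c(y_0,\ldots,y_{k+1})=\sum_{i}(-1)^ic(y_0,\ldots,\hat y_i,\ldots,y_{k+1}).
\]
Besides the norms \eqref{eq:norms}, we use the \emph{mass measure} and the \emph{discrete flat norm} of a $k$-cochain,
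\[
\nu_c=\frac{1}{n^{k+1}\eps^{k(m+1)}}\sum_{\by}|c(\by)|\,\delta_{y_0}
\andd
\bF_n(c)=\min\{\|r\|_n+\|b\|_n:c=r+\hd b\},
\]
where $\by$ runs over the ordered $k$-simplices. Note that $\nu_c(M)=\|c\|_n$ and $\bF_n(\hd c)\leq\bF_n(c)\leq\|c\|_n$.

\subsection{Well-Distributed Samples}
The randomness of the sample enters through a single property.

\begin{definition}\label{def:well}
A sequence $(X^{(n)},\eps_n)$ with $\eps_n\to0$ is \emph{well distributed} if there are $\delta=\delta_n\to0$ and, for all large $n$, Borel partitions $M=A_1\sqcup\cdots\sqcup A_n$ such that
\[
A_i\subset B(x_i,\delta\eps)\andd|n\mu(A_i)-1|\leq\delta .
\]
\end{definition}

\begin{lemma}\label{lem:iid}
Under \eqref{eq:scale}, i.i.d.\ samples from $\mu$ are almost surely well distributed.
\end{lemma}
\begin{proof}
Choose $\delta\to0$ with $\delta^{m+2}n\eps^m/\log n\to\infty$. The Voronoi cells of a maximal $\delta\eps/4$-separated subset of $M$ have diameter less than $\delta\eps$ and measure $\gtrsim(\delta\eps)^m$, so there are at most $n$ of them. By Chernoff's inequality, the number of samples in a given cell is within a factor $1\pm\delta/2$ of its mean, except with probability $2\exp(-c\,\delta^{m+2}n\eps^m)$. By a union bound and the Borel--Cantelli lemma, this almost surely holds in every cell for all large $n$. Now divide each cell into parts of equal measure, one for each sample in it.
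\end{proof}

From now on we fix a well-distributed sequence, and we set $\kappa=n\eps^m$. Comparing measures shows that $\kappa\to\infty$ and that, for each fixed $R>0$,
\begin{equation}\label{eq:count}
\#\big(X\cap B(x,R\eps)\big)\asymp R^m\kappa\qquad\text{uniformly in }x\in M.
\end{equation}
To put the simplices in general position we perturb their vertices. Let $\xi=(\xi_1,\ldots,\xi_n)$ be independent points, where $\xi_i$ has law $\mu$ conditioned on $A_i$. The symbol $\E$ denotes the expectation over $\xi$, with the sample held fixed. For $\by=(x_{i_0},\ldots,x_{i_k})$ we write $\xi_\by=(\xi_{i_0},\ldots,\xi_{i_k})$. Let $D^k_r=\{\by\in M^{k+1}:\diam(\by)<r\}$. The sets $A_{i_0}\times\cdots\times A_{i_k}$ are disjoint, so every measurable $\varphi\geq0$ satisfies
\begin{equation}\label{eq:sampling}
\E\sum_{\by}\varphi(\xi_\by)\leq\Big(\frac{n}{1-\delta}\Big)^{k+1}\int_{D^k_{(1+2\delta)\eps}}\varphi\,d\mu^{k+1},
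\end{equation}
where the sum is over the ordered $k$-simplices of $X_\eps$.

\subsection{The Intersection Map}
For a tuple $\by$ in a Euclidean space, let $\aff_\by$ be the affine map on the standard simplex $\Delta^k$ with vertices $\by$. For $\by\in D^k_r$ with $r$ small, set $s_\by=\pi\circ\aff_\by:\Delta^k\to M$. Given $T\in\cR^k$ as in (G1), we define
\[
qT(\by)=\sum_{t\in s_\by^{-1}(\Sigma)}\sgn J_\by(t)\cdot\theta(s_\by(t)),
\qquad J_\by(t)=\det(\partial_1s_\by,\ldots,\partial_ks_\by,e_1,\ldots,e_{m-k}),
\]
where $(e_i)$ is an oriented orthonormal basis of the tangent plane of $\Sigma$ at $s_\by(t)$. This is the analogue for chains of the de Rham map of \cite[Section~3.1]{lee-maggs}.

\begin{lemma}\label{lem:crofton}
Let $T\in\cR^k$ and let $r$ be small. Then $qT$ is defined almost everywhere on $D^k_r$, is alternating, and is additive in $T$. Moreover, the following hold.
\begin{enumerate}
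\item Let $Z\subset D^k_r$ be measurable, and suppose that $|J_\by(t)|\leq\lambda r^k$ whenever $\by\in Z$ and $s_\by(t)\in\Sigma$. Then
\[
\int_Z|qT|\,d\mu^{k+1}\ls\lambda\,r^{k(m+1)}\,\bM(T).
\]
For $Z=D^k_r$ one can take $\lambda\ls1$.
\item If $\bM(\partial T)<\infty$, then $\hd qT=q\,dT$ almost everywhere on $D^{k+1}_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The value $qT(\by)$ involves only the part of $T$ within $O(r)$ of $y_0$, so we may work in one of finitely many oriented charts. Write $y_i=x+u_i$ with $|u_i|\ls r$. Then
\[
s_\by(t)=x+\sum_it_iu_i+e(x,\bu,t),
\]
where $e$ is smooth and vanishes to second order at $\bu=0$. Hence $|D_ts_\by|\ls r$, and for fixed $(\bu,t)$ the map $x\mapsto s_\by(t)$ is $C^1$-close to the identity. Let $z\mapsto g_\bu(t,z)$ be its inverse.

The intersection points of $s_\by$ with $\Sigma$ correspond to the preimages of $x$ under $g_\bu:\Delta^k\times\Sigma\to\R^m$. Implicit differentiation gives $Dg_\bu=(D_xs_\by)^{-1}(-D_ts_\by,\mathrm{id})$. Thus the Jacobian of $g_\bu$ on $\Delta^k\times\Sigma$ is $(-1)^kJ_\by(t)$ times a positive factor of order one. By the area formula, for almost every $x$ there are finitely many preimages, all interior and transverse, and
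\begin{equation}\label{eq:multiplicity}
x\mapsto(-1)^kqT(\by)\quad\text{is the multiplicity of the $m$-chain }g_{\bu\#}(\Delta^k\times T).
\end{equation}
This gives the first assertions. The area formula also gives $\int1_Z(\by)\,|qT(\by)|\,dx\ls\lambda r^k\,\bM(T)$. Taking $u_0=0$ and integrating over $u_1,\ldots,u_k$ proves (1).

For (2), define $g_\bu$ in the same way for a tuple of $k+2$ points. The chain $g_{\bu\#}(\Delta^{k+1}\times T)$ has dimension $m+1$ and lies in $\R^m$, so it is zero. Taking its boundary gives
\[
g_{\bu\#}(\partial\Delta^{k+1}\times T)=(-1)^kg_{\bu\#}(\Delta^{k+1}\times\partial T).
\]
By \eqref{eq:multiplicity}, applied to each face and to $\partial T$, this says that $(-1)^k\hd qT=-q\,\partial T$.
\end{proof}

We define the random cochain $q_nT\in C^k(X_\eps;G)$ by $q_nT(\by)=qT(\xi_\by)$. Lemma~\ref{lem:crofton} and \eqref{eq:sampling} give
\begin{equation}\label{eq:qn}
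\E\|q_nT\|_n\ls\bM(T),\qquad\hd q_nT=q_n\,dT,\qquad\E\,\bF_n(q_nT)\ls\bF(T).
\end{equation}
The middle identity holds almost surely when $\bM(\partial T)<\infty$. The last bound follows by applying the first two to a decomposition $T=R+\partial S$.

\begin{definition}\label{def:convergence}
Cochains $c_n\in C^k(X_{\eps_n};G)$ \emph{converge} to $T\in\cR^k$, written $c_n\to T$, if $\E\,\bF_n(c_n-q_nT)\to0$.
\end{definition}

If $c_n\to T$ and $\bM(\partial T)<\infty$, then $\hd c_n\to dT$. It will follow from \eqref{eq:model} that this notion does not depend on the choice of the partitions in Definition~\ref{def:well}.

The maps $s_\by$ assemble to a map $\pr_n:|X_\eps|\to M$. For $\alpha\in H_{m-k}(M;G)$, let $\alpha_n\in H^k(X_\eps;G)$ be the pullback under $\pr_n$ of the Poincar\'e dual of $\alpha$.

\begin{lemma}\label{lem:class}
If $T\in\cR^k$ is a cycle, then $q_nT$ almost surely represents $[T]_n$.
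\end{lemma}
\begin{proof}
By (G3) and \eqref{eq:qn}, we may assume that $T=\cP a$ for a cocycle $a$ on a triangulation of $M$. The maps $s_{\xi_\by}$ assemble to a map $|X_\eps|\to M$. It is homotopic to $\pr_n$, by projecting the straight-line homotopy, and it is almost surely in general position with respect to the dual cells. Thus $q_n\cP a$ is the classical intersection cocycle of this map with $\cP a$, which represents the pullback of $[a]$.
\end{proof}

\section{Convergence of Cochain Norms to Mass}\label{sec:main}

We now state the main results. They hold for every well-distributed sequence and along every subsequence of it. By Lemma~\ref{lem:iid}, they hold almost surely for i.i.d.\ samples under \eqref{eq:scale}.

\subsection{Interpolation and Compactness}

\begin{theorem}\label{thm:interpolation}
Let $0\leq k\leq m$ and let $n$ be large. For every $c\in C^k(X_\eps;G)$ there are a chain $T\in\cR^k$, which does not depend on $\xi$, and random cochains $b$ and $r$ such that almost surely
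\[
c=q_nT+\hd b+r,
\]
and
\[
\bM(T)\ls\|c\|_n,\qquad\bM(\partial T)\ls\|\hd c\|_n,\qquad\E\|b\|_n\ls\eps\|c\|_n,\qquad\E\|r\|_n\ls\eps\|\hd c\|_n .
\]
In particular, if $c$ is a cocycle, then $T$ is a cycle, $r=0$ almost surely, and $[c]=[T]_n$.
\end{theorem}

\begin{corollary}\label{cor:compactness}
Suppose that $\|c_n\|_n+\|\hd c_n\|_n$ is bounded, and let $T_n$ be the chains given by Theorem~\ref{thm:interpolation}. There is $T\in\cR^k$ with $\bM(\partial T)<\infty$ such that, along a subsequence, $\bF(T_n-T)\to0$ and $c_n\to T$. If the $c_n$ are cocycles, then $T$ is a cycle and $[c_n]=[T]_n$ for all large $n$ in the subsequence.
\end{corollary}
\begin{proof}
The limit $T$ exists by (G2), and \eqref{eq:qn} gives $\E\,\bF_n(c_n-q_nT)=O(\eps+\bF(T_n-T))$. If the $T_n$ are cycles, then so is $T$, and eventually $[T_n]=[T]$ by Lemma~\ref{lem:fill}(2).
\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-Convergence}\label{ssec:gamma}
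The constant in the limit is the least cost per unit area of a Euclidean cocycle dual to a plane.

\medskip
\noindent\textbf{Euclidean Cell Constant.}
Let $j=m-k$, let $\Pi:\R^m\to\R^k$ be the projection to the first $k$ coordinates, and let $Y=\ker\Pi$. For $\by\in(\R^m)^{k+1}$ set
\[
w(\by)=\sgn\det\big(\Pi(y_1-y_0),\ldots,\Pi(y_k-y_0)\big).
\]
Set $\chi(\by)=w(\by)$ if $0$ is interior to the convex hull of $\Pi\by$, and $\chi(\by)=0$ otherwise. For $k=0$ we take $\chi=1$. Thus $\chi$ is the intersection number with the plane $Y$. Let $\cV^k=\{\by\in(\R^m)^{k+1}:\diam(\by)<1\}$ and $Q_L=(-L/2,L/2)^m$. Integrating first over $y_0$ gives, for $L\geq2$,
\begin{equation}\label{eq:moment}
\int_{\cV^k\cap\{y_0\in Q_L\}}|\chi|\,d\by=\gamma_kL^j,
\qquad\text{where}\quad
\gamma_k=\frac1{k!}\int_{\diam(0,u_1,\ldots,u_k)<1}|\det(\Pi u_1,\ldots,\Pi u_k)|\,d\bu .
\end{equation}
Let $k\geq1$ and $L>2$. An \emph{$L$-correction} is an alternating integrable Borel function $b:\cV^{k-1}\to G$ which vanishes unless all vertices lie in $Q_{L-2}$. Then $\hd b$ vanishes unless all vertices lie in $Q_L$. For $g\in G$ we define
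\begin{equation}\label{eq:cell}
\phi(g)=\inf_{L>2}\ \inf_{b}\ L^{-j}\int_{\cV^k\cap\{y_0\in Q_L\}}|g\chi+\hd b|\,d\by,
\end{equation}
where $b$ runs over the $L$-corrections. We set $\gamma_k^G=\phi(1)$, and $\gamma_0^G=\gamma_0=1$.
\medskip

\begin{proposition}\label{prop:cell}
Let $1\leq k\leq m$. Then $\phi(g)=\gamma_k^G|g|$ and $0<\gamma_k^G\leq\gamma_k$. If $G=\Z$ or $k\leq2$, then $\gamma_k^G=\gamma_k$.
\end{proposition}

\begin{theorem}\label{thm:gamma}
Let $0\leq k\leq m$ and $T\in\cR^k$.
\begin{enumerate}
\item If $c_n\to T$, then for every continuous $\varphi:M\to[0,\infty)$,
\[
\liminf_{n\to\infty}\int\varphi\,d\nu_{c_n}\geq\gamma_k^G\int\varphi\,\rho^{k+1}\,d\|T\| .
\]
In particular, $\liminf\|c_n\|_n\geq\gamma_k^G\,\bM_\rho(T)$.
\item There are random $(k-1)$-cochains $b_n$ such that
\[
\E\|b_n\|_n\to0\andd\limsup_{n\to\infty}\E\|q_nT+\hd b_n\|_n\leq\gamma_k^G\,\bM_\rho(T).
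\]
Moreover, for each $n$ one can choose $\xi$, outside any prescribed null set, so that the cochains $c_n=q_nT+\hd b_n$ satisfy $c_n\to T$ and $\|c_n\|_n\to\gamma_k^G\,\bM_\rho(T)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:unique}
Limits are unique. Indeed, if $c_n\to T$ and $c_n\to T'$, then the zero cochains converge to $T-T'$, and (1) gives $T=T'$. Also, suppose that $c_n\to T$ and $\|c_n\|_n\to\gamma_k^G\,\bM_\rho(T)$. Applying (1) to $\varphi$ and to $\max\varphi-\varphi$ shows that $\nu_{c_n}$ converges weakly to $\gamma_k^G\rho^{k+1}\|T\|$.
\end{remark}

\subsection{Topology of the VR Complex}
The map $\pr_n$ is a homotopy equivalence at these scales \cite[Section~4.3]{lee-maggs}. We need only the following consequence, which has a short proof here.

\begin{proposition}\label{prop:topology}
For large $n$, the map $\alpha\mapsto\alpha_n$ is an isomorphism $H_{m-k}(M;G)\to H^k(X_\eps;G)$.
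\end{proposition}
\begin{proof}
Surjectivity is part of Theorem~\ref{thm:interpolation}. For injectivity, send each vertex of $K_{\eps/4}$ to a sample within distance $\eps/4$. This defines a simplicial map $f:K_{\eps/4}\to X_\eps$. The map $\pr_n\circ f:M\to M$ moves points by $O(\eps)$, so it is homotopic to the identity. Hence $\pr_n^*$ is injective.
\end{proof}

\section{Minimal Cocycles and Cheeger Constants}\label{sec:applications}

\subsection{The Plateau Problem}

\begin{theorem}\label{thm:plateau}
Let $0\leq k\leq m$ and $\alpha\in H_{m-k}(M;G)$. Then
\[
\lim_{n\to\infty}\min_{c\in\alpha_n}\|c\|_n=\gamma_k^G\,\min_{T\in\alpha}\bM_\rho(T).
\]
Every sequence of minimizers $c_n$ has a subsequence which converges to a minimizer $T$, and along it $\nu_{c_n}$ converges weakly to $\gamma_k^G\rho^{k+1}\|T\|$. If $H_{m-k}(M;G)\neq0$, the cosystoles converge to the systole:
\[
\lim_{n\to\infty}\min_{[c]\neq0}\|c\|_n=\gamma_k^G\,\min_{[T]\neq0}\bM_\rho(T).
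\]
\end{theorem}
\begin{proof}
For $T\in\alpha$, the cochains of Theorem~\ref{thm:gamma}(2) lie in $\alpha_n$ by Lemma~\ref{lem:class}. Hence the upper limit of the discrete minima is at most $\gamma_k^G\inf_{T\in\alpha}\bM_\rho(T)$. In particular, the minimizers $c_n$ have bounded norm. By Corollary~\ref{cor:compactness}, every subsequence has a further subsequence which converges to a cycle $T$ with $[T]_n=\alpha_n$. Then $T\in\alpha$ by Proposition~\ref{prop:topology}, and $\liminf\|c_n\|_n\geq\gamma_k^G\,\bM_\rho(T)$ along it by Theorem~\ref{thm:gamma}(1). So $T$ is a minimizer and the minima converge. Remark~\ref{rem:unique} gives the convergence of the measures. The same argument applies to the cosystole, since $[T]\neq0$ if and only if $[T]_n\neq0$.
\end{proof}

For uniform sampling, the limits $T$ are area-minimizing cycles in the sense of Federer and Fleming. The theorem assumes nothing about their singularities.

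\begin{remark}\label{rem:lp}
The coefficients cannot be relaxed to $\R$. Let $M=(\R/\Z)^4\subset\R^8$ be the flat torus, with $\rho=1$, and let $\alpha$ be dual to $\omega=dx_1\wedge dx_2+dx_3\wedge dx_4$. Every integral cycle in $\alpha$ has $T(\omega)=\int\omega\wedge\omega=2$, so it has mass at least $2$ by Wirtinger's inequality. Two coordinate tori attain this bound. The integer minima therefore tend to $2\gamma_2$.

On the other hand, the real cocycle $\by\mapsto\int_{\Delta^2}s_{\xi_\by}^*\omega$ represents the image of $\alpha_n$ in real cohomology. By \eqref{eq:sampling}, the upper limit of its expected norm is at most $\frac12\int_{\diam(0,u,v)<1}|\omega(u,v)|\,du\,dv$. Here the unit $2$-vector $\zeta=u\wedge v/|u\wedge v|$ is uniformly distributed on the oriented Grassmannian $S^2\times S^2$, independently of $|u\wedge v|$. Hence $\zeta_{12}+\zeta_{34}$ and $\zeta_{12}-\zeta_{34}$ are independent and uniform on $[-1,1]$. So $|\omega(\zeta)|$ has mean $1/2$, while $|\zeta_{12}|$ has mean $1/3$. By \eqref{eq:moment} the integral equals $\frac32\gamma_2$. Thus the linear programming relaxation yields asymptotically at most three quarters of the integer optimum.
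\end{remark}

\subsection{Convergence of Fillings}
Let $0\leq k\leq m-1$. For a coboundary $a\in C^{k+1}(X_\eps;G)$, set $\Fill_n(a)=\min\{\|c\|_n:\hd c=a\}$. Theorem~\ref{thm:interpolation} gives a cycle $B_a\in\cR^{k+1}$ with
\begin{equation}\label{eq:Ba}
a=q_nB_a+\hd b,\qquad\bM(B_a)\ls\|a\|_n,\qquad\E\|b\|_n\ls\eps\|a\|_n .
\end{equation}
By Proposition~\ref{prop:topology}, $B_a$ is a boundary. If $dS=B_a$, then $a=\hd(q_nS+b)$ almost surely, and therefore
\begin{equation}\label{eq:rough_fill}
\Fill_n(a)\ls\Fill(B_a)+\eps\|a\|_n .
\end{equation}

\begin{proposition}\label{prop:fill}
Let $a_n$ be coboundaries of degree $k+1$ such that $\|a_n\|_n$ is bounded and $a_n\to B$. Then $B$ is a boundary and $\Fill_n(a_n)\to\gamma_k^G\Fill(B)$. Every sequence of minimal primitives of the $a_n$ has a subsequence converging to a chain $T$ with $dT=B$ and $\bM_\rho(T)=\Fill(B)$.
\end{proposition}
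\begin{proof}
It suffices to prove this along a further subsequence of any given subsequence. Let $B_n=B_{a_n}$ and $b_n$ be as in \eqref{eq:Ba}. By Corollary~\ref{cor:compactness} and the uniqueness of limits, we may assume that $\bF(B_n-B)\to0$. By Lemma~\ref{lem:fill}(2), $B_n-B=dS_n$ with $\bM(S_n)\to0$. In particular, $B$ is a boundary.

Let $dT=B$, and let $b'_n$ be the cochains given by Theorem~\ref{thm:gamma}(2) for $T$. The random cochain
\[
(q_nT+\hd b_n')+q_nS_n+b_n
\]
almost surely has coboundary $a_n$, and its expected norm is at most $\gamma_k^G\,\bM_\rho(T)+o(1)$. Hence $\limsup\Fill_n(a_n)\leq\gamma_k^G\Fill(B)$.

Now let $c_n$ be minimal primitives. They satisfy the hypothesis of Corollary~\ref{cor:compactness}, so along a subsequence $c_n\to T$ with $\bM(\partial T)<\infty$. Then $a_n\to dT$, so $dT=B$. Theorem~\ref{thm:gamma}(1) gives $\liminf\|c_n\|_n\geq\gamma_k^G\,\bM_\rho(T)\geq\gamma_k^G\Fill(B)$.
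\end{proof}

\subsection{Cheeger Constants}
Cochains over $\F_p$ cannot be rescaled. We must therefore show that an optimal coboundary is neither too small nor too large to have a nonzero limit.

\begin{theorem}\label{thm:cheeger}
Let $G=\F_p$ and $0\leq k\leq m-1$. Then $0<h^k(M)<\infty$ and
\[
\lim_{n\to\infty}\frac{h^k(X_{\eps_n})}{n\eps_n^{m+1}}=\frac{\gamma_{k+1}^G}{(k+2)\,\gamma_k^G}\,h^k(M).
\]
Suppose that $c_n$ attains $h^k(X_{\eps_n})$ and is a minimal primitive of $\hd c_n$. Then a subsequence converges to a chain $T$ such that $\partial T$ attains $h^k(M)$ and $\bM_\rho(T)=\Fill(\partial T)$.
\end{theorem}
\begin{proof}
By \eqref{eq:norms} and \eqref{eq:cheeger},
\[
\lambda_n:=\min_{a\neq0}\frac{\|a\|_n}{\Fill_n(a)}=\frac{(k+2)\,h^k(X_\eps)}{n\eps^{m+1}},
\]
where $a$ runs over the coboundaries of degree $k+1$. Let $B\in\cR^{k+1}$ be a nonzero boundary, so that $0<\Fill(B)<\infty$. Theorem~\ref{thm:gamma}(2) gives $a_n\to B$ with $\|a_n\|_n\to\gamma_{k+1}^G\,\bM_\rho(B)$. These are coboundaries by Lemma~\ref{lem:class}, and $\Fill_n(a_n)\to\gamma_k^G\Fill(B)$ by Proposition~\ref{prop:fill}. Hence
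\begin{equation}\label{eq:cheeger_upper}
\limsup\lambda_n\leq\frac{\gamma_{k+1}^G}{\gamma_k^G}\,h^k(M)<\infty .
\end{equation}

Now let $a_n$ attain $\lambda_n$. By \eqref{eq:cheeger_upper}, there is $c_0>0$ with $\Fill_n(a_n)\geq c_0\|a_n\|_n$ for large $n$. On the other hand, let $\eta>0$. By \eqref{eq:Ba}, \eqref{eq:rough_fill} and parts (1) and (3) of Lemma~\ref{lem:fill},
\[
\Fill_n(a)\ls(\eta+\eps)\|a\|_n+C_\eta
\]
for every coboundary $a$. The term $C_\eta$ can be omitted when $\|a\|_n$ is below a threshold independent of $n$. Taking $\eta$ small, we conclude that $\|a_n\|_n$ and $\Fill_n(a_n)$ are bounded away from $0$ and $\infty$.

By Corollary~\ref{cor:compactness}, every subsequence has a further subsequence along which $a_n\to B$. By Proposition~\ref{prop:fill}, $B$ is a boundary and $\Fill_n(a_n)\to\gamma_k^G\Fill(B)$, so $B\neq0$. Along this subsequence, Theorem~\ref{thm:gamma}(1) gives
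\[
\liminf\lambda_n\geq\frac{\gamma_{k+1}^G\,\bM_\rho(B)}{\gamma_k^G\Fill(B)}\geq\frac{\gamma_{k+1}^G}{\gamma_k^G}\,h^k(M).
\]
Together with \eqref{eq:cheeger_upper}, this proves the convergence. It also shows that $B$ attains $h^k(M)$, which is therefore positive. The last assertion follows from Proposition~\ref{prop:fill}.
\end{proof}

\begin{remark}\label{rem:surface}
Let $M$ be a surface with intrinsic diameter $d_M$, let $\rho=\vol(M)^{-1}$, and let $G=\F_2$. A set of $2r$ points bounds a union of $r$ minimizing geodesics, and two points at distance $d_M$ bound nothing shorter than $d_M$. Hence $h^1(M)=2\rho/d_M$. We have $\gamma_1=\int_{|u|<1}|u_1|\,du=4/3$. In terms of the side lengths $a,b,c$ and the area $A$ of the triangle $(0,u,v)$, we have $A\,du\,dv=2\pi\,abc\,da\,db\,dc$. Thus $\gamma_2=2\pi(\frac18-\frac3{144})=\frac{5\pi}{24}$, and
\[
h^1(X_\eps)\sim\frac{5\pi}{48}\cdot\frac{n\eps^3}{\vol(M)\,d_M}.
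\]
\end{remark}

\section{Proof of the Interpolation Theorem}\label{sec:interpolation_proof}

A $k$-cochain has about $\kappa^{k+1}$ values in each ball of radius $\eps$, and since they lie in $G$ we cannot average them. Instead, we read the cochain on a random net and average the resulting norms. The proof of Theorem~\ref{thm:interpolation} has three steps.
\begin{enumerate}
\item We show that a fine net makes the VR complex locally contractible.
\item We choose the net at random and define $T$ through dual cells.
\item We compare $c$ with $q_nT$ by a chain homotopy which, on each simplex, uses only the vertices of that simplex and nearby points of the net.
\end{enumerate}
Throughout this section we set
\[
s=\frac1{2(m+3)^2}\andd h=\frac{s\eps}{20}.
\]

\subsection{Local Contractibility}

\begin{lemma}\label{lem:contractible}
Let $\eps$ be small, and suppose that every point of $M$ is within $2h$ of a finite set $V\subset M$. Let $x\in M$ and $1\leq R\leq m+3$. If $W$ is finite and $V\cap B(x,R\eps)\subset W\subset M\cap B(x,R\eps)$, then the VR complex of $W$ at scale $\eps$ is contractible.
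\end{lemma}
\begin{proof}
We delete vertices in order of decreasing distance from $x$. Let $u$ be a farthest remaining vertex, and suppose that $r=|u-x|\geq\eps/2$. The point $z=(1-s)u+sx$ is within $O(\eps^2)$ of $M$, so there is $v\in V$ with $|v-z|<s\eps/8$. Since $|v-x|<(1-s)r+s\eps/8<r$, the point $v$ is a remaining vertex other than $u$. If $y$ is any remaining vertex with $|y-u|<\eps$, including $y=u$, then
\[
|y-z|^2=(1-s)|y-u|^2+s|y-x|^2-s(1-s)r^2\leq(1-s)\eps^2+s^2r^2\leq(1-s/2)\eps^2 .
\]
Hence $|y-v|<(1-s/4)\eps+s\eps/8<\eps$. The link of $u$ is therefore a cone with apex $v$, and deleting $u$ preserves the homotopy type. The process ends with a nonempty subset of $B(x,\eps/2)$, which spans a simplex.
\end{proof}

\subsection{A Random Net}
Let $K=K_h$ be the triangulation of Section~\ref{ssec:dual}. For each vertex $v$ of $K$, choose $f(v)$ uniformly from $X\cap B(v,h)$. These choices are independent of each other and of $\xi$, and we write $\PP_f$ and $\E_f$ for the corresponding probability and expectation. Since $3h<\eps$, the map $f:K\to X_\eps$ is simplicial. Let $V$ be the image of the vertex set. Every point of $M$ is within $2h$ of $V$, and a ball of radius $O(\eps)$ contains $O(1)$ points of $V$.

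A given sample can be chosen by only $O(1)$ vertices of $K$, each with probability $\ls\kappa^{-1}$ by \eqref{eq:count}. Distinct samples must be chosen by distinct vertices. Hence every set $W\subset X$ of at most $m+2$ points satisfies
\begin{equation}\label{eq:net}
\PP_f[W\subset V]\ls\kappa^{-\#W}.
\end{equation}
We define the interpolation map by $I=\cP f^*:C^l(X_\eps;G)\to\cR^l$. It satisfies $dI=I\hd$.

\begin{lemma}\label{lem:mass}
For $0\leq l\leq m$ and $a\in C^l(X_\eps;G)$, we have $\E_f\,\bM(Ia)\ls\|a\|_n$.
\end{lemma}
\begin{proof}
Each $l$-simplex $\omega\subset V$ is the image of $O(1)$ simplices of $K$, so $\bM(Ia)\ls\eps^{m-l}\sum_{\omega\subset V}|a(\omega)|$. By \eqref{eq:net}, the expectation is $\ls\eps^{m-l}\kappa^{-(l+1)}|a|_1\asymp\|a\|_n$.
\end{proof}

\subsection{The Chain Homotopy}
We use simplicial chains with coefficients in $G$, and write $|\cdot|_1$ for the sum of the norms of their coefficients. Fix $f$. By \eqref{eq:qn}, applied to the finitely many dual cells, $q_nI$ is almost surely a cochain map. It is the transpose of the chain map
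\[
\Lambda\sigma=\sum_{\tau}(q_n\tau^*)(\sigma)\,f_\#\tau,
\]
where $\tau$ runs over the simplices of $K$ of the same dimension as $\sigma$. Almost surely each $\xi_i$ lies in exactly one dual $m$-cell, so $\Lambda$ sends vertices to vertices.

For an $l$-simplex $\sigma$ of $X_\eps$ with $l\leq m$, let $x_\sigma$ be its first vertex, and put $V_\sigma=V\cap B(x_\sigma,(3+l)\eps)$. Let $\cC_0(\sigma)\subset\cC_1(\sigma)$ be the subcomplexes of $X_\eps$ induced on $V_\sigma$ and on $V_\sigma\cup\sigma$. They have $O(1)$ vertices and are contractible by Lemma~\ref{lem:contractible}. If $\sigma'$ is a face of $\sigma$, then $\cC_i(\sigma')\subset\cC_i(\sigma)$ for $i=0,1$. If the perturbed simplex meets $\tau^*$, then the vertices of $f(\tau)$ are within $(1+\delta)\eps+O(\eps^2)+2h<3\eps$ of $x_\sigma$. Hence $\Lambda\sigma$ is a chain in $\cC_0(\sigma)$.

\begin{lemma}\label{lem:homotopy}
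On chains of degree at most $m$ there is a linear map $H$, depending on $f$ and $\xi$, such that $\partial H+H\partial=\mathrm{id}-\Lambda$ almost surely and
\[
\E_f\,\E\|H^*a\|_n\ls\eps\|a\|_n\qquad\text{for all }a\in C^l(X_\eps;G),\quad1\leq l\leq m+1 .
\]
\end{lemma}
\begin{proof}
Up to isomorphism there are finitely many contractible complexes with $O(1)$ vertices. Fix a linear chain contraction of each. Then every reduced cycle $z$ in $\cC_i(\sigma)$ has a chosen filling in $\cC_i(\sigma)$ of norm $\ls|z|_1$. For each vertex $x$, let $\Lambda_0x$ be a vertex of $\cC_0(x)$. By induction on the dimension, we use the chosen fillings to define
\begin{align*}
&\Lambda_0\sigma\ \text{in }\cC_0(\sigma)&&\text{with}\quad\partial\Lambda_0\sigma=\Lambda_0\partial\sigma,\\
&H_1\sigma\ \text{in }\cC_1(\sigma)&&\text{with}\quad\partial H_1\sigma=\sigma-\Lambda_0\sigma-H_1\partial\sigma,\\
&H_0\sigma\ \text{in }\cC_0(\sigma)&&\text{with}\quad\partial H_0\sigma=\Lambda_0\sigma-\Lambda\sigma-H_0\partial\sigma .
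\end{align*}
At each step the right-hand sides are reduced cycles in the indicated complexes, by the previous step. The same induction gives
\begin{equation}\label{eq:H_bounds}
|\Lambda_0\sigma|_1+|H_1\sigma|_1\ls1\andd|H_0\sigma|_1\ls\sum_{\sigma'\subset\sigma}|\Lambda\sigma'|_1,
\end{equation}
where the last sum is at least $1$ because it includes the vertices. The map $H=H_0+H_1$ satisfies the required identity. We estimate its two parts separately. Below, $\sigma$ denotes an $(l-1)$-simplex and $\omega$ an $l$-simplex, and ``near'' means within distance $O(\eps)$.

\emph{The part $H_1$.} By \eqref{eq:H_bounds},
\[
|H_1^*a|_1\ls\sum_\omega|a(\omega)|\sum_{\sigma\text{ near }\omega}1\{\omega\setminus\sigma\subset V\}.
\]
Fix $\omega$ and $0\leq i\leq l$. By \eqref{eq:count}, there are $\ls\kappa^{l-i}$ simplices $\sigma$ near $\omega$ which share exactly $i$ vertices with it. For each of them, $\omega\setminus\sigma\subset V$ has probability $\ls\kappa^{-(l+1-i)}$ by \eqref{eq:net}. Therefore $\E_f|H_1^*a|_1\ls\kappa^{-1}|a|_1$.

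\emph{The part $H_0$.} Here
\[
|H_0^*a|_1\leq\sum_{\omega\subset V}|a(\omega)|\sum_{\sigma\text{ near }\omega}|H_0\sigma|_1 .
\]
Fix $f$ and $\omega$. For an $i$-simplex $\tau$ of $K$, the first bound in \eqref{eq:qn} gives
\[
\E|q_n\tau^*|_1\ls n^{i+1}\eps^{i(m+1)}\eps^{m-i}=\kappa^{i+1}.
\]
Only $O(1)$ simplices $\tau$ are near $\omega$. So the sum of $\E|\Lambda\sigma'|_1$ over the $i$-simplices $\sigma'$ near $\omega$ is $\ls\kappa^{i+1}$. Each such $\sigma'$ is a face of $\ls\kappa^{l-1-i}$ simplices $\sigma$. By \eqref{eq:H_bounds}, the inner sum above has $\xi$-expectation $\ls\kappa^l$, for every $f$. Now \eqref{eq:net} gives $\E_f\,\E|H_0^*a|_1\ls\kappa^{-1}|a|_1$.

Finally, the normalizing factor in \eqref{eq:norms} in degree $l-1$ is $n\eps^{m+1}/(l+1)=\eps\kappa/(l+1)$ times the one in degree $l$. This converts the two estimates into the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
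Set $T=Ic$, $b=H^*c$ and $r=H^*\hd c$, where $b=0$ if $k=0$. Transposing the homotopy identity gives $c=q_nT+\hd b+r$. We also have $dT=I\hd c$, which is zero if $k=m$. Lemmas~\ref{lem:mass} and~\ref{lem:homotopy} show that the four required bounds hold on average over $f$. By Markov's inequality, there is one $f$ for which each of the four quantities is at most five times its mean. The assertion about cocycles follows from these bounds and Lemma~\ref{lem:class}.
\end{proof}

\section{Proof of \texorpdfstring{$\Gamma$}{Gamma}-Convergence}\label{sec:gamma_proof}

We first analyze the Euclidean cell problem. We then approximate a chain by finitely many almost flat pieces, and compare each piece with the cell problem from below and from above. We keep the notation of Section~\ref{ssec:gamma}.

\subsection{The Cell Problem}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
Taking $b=0$ gives $\phi(g)\leq\gamma_k|g|$. Now let $b$ be any $L$-correction.

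Suppose that $G=\Z$. Since $w$ is alternating,
\[
\int_{\cV^k}w\,\hd b\,d\by=(k+1)\int_{\cV^{k-1}}b(\by')\Big(\int_{\diam(x,\by')<1}w(x,\by')\,dx\Big)d\by'.
\]
The determinant which defines $w(x,\by')$ is an affine function of $x$, and it vanishes on the affine hull of $\by'$. Let $x'$ be the orthogonal projection of $x$ to this hull. The isometry $x\mapsto2x'-x$ fixes $\by'$ and changes the sign of the determinant, so the inner integral is zero. As $|w|\leq1$ and $w\chi=|\chi|$, we obtain
\[
\int_{\cV^k\cap\{y_0\in Q_L\}}|g\chi+\hd b|\geq\Big|\int_{\cV^k\cap\{y_0\in Q_L\}}w\,(g\chi+\hd b)\Big|=\gamma_k|g|L^j .
\]

Suppose that $G=\F_p$. Multiplication by $g\neq0$ is an isometry of $G$, so $\phi(g)=\phi(1)$. Put $c=\chi+\hd b$. Let $W$ be the set of $\bv\in(\R^m)^k$ such that $|\sum_{i\in J}v_i|<1$ for every $J\subset\{1,\ldots,k\}$. Fix $x\in\R^m$ and $\bv\in W$ with $\Pi v_1,\ldots,\Pi v_k$ linearly independent. Consider the simplices
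\[
\big(z,\ z+v_{\varsigma(1)},\ z+v_{\varsigma(1)}+v_{\varsigma(2)},\ \ldots,\ z+v_{\varsigma(1)}+\cdots+v_{\varsigma(k)}\big),\qquad z\in x+\Z v_1+\cdots+\Z v_k,
\]
where $\varsigma$ runs over all permutations. They lie in $\cV^k$, and they form the Freudenthal triangulation of a $k$-plane which $\Pi$ maps bijectively to $\R^k$. With the signs $\sgn\varsigma$ they form a locally finite cycle, so the signed sum of $\hd b$ over them is zero. For almost every $x$, exactly one of them has $\chi\neq0$. The signed sum of $c$ is then $\pm1$, and therefore
\[
\sum\big(|c|-|\chi|\big)\geq0,
\]
where the sum runs over these simplices.

The function $|c|-|\chi|$ is integrable and vanishes unless $y_0\in Q_L$. Integrate the last inequality over $x$ in a fundamental domain of $\Z v_1+\cdots+\Z v_k$ in $\R^m$, and then over $\bv\in W$. Since $W$ is invariant under permutations, we get $k!\int_{\cW}(|c|-|\chi|)\geq0$, where $\cW\subset\cV^k$ is the set of tuples whose increments $(y_i-y_{i-1})_i$ lie in $W$. It follows that
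\begin{equation}\label{eq:Fp_lower}
\gamma_k^{G}\geq\frac1{k!}\int_W|\det(\Pi v_1,\ldots,\Pi v_k)|\,d\bv>0 .
\end{equation}
If $k\leq2$, every subset $J$ is an interval, so $\cW=\cV^k$ and the right-hand side equals $\gamma_k$.
\end{proof}

\subsection{Reduction to Flat Patches}

Let $0<\eta<1/4$. An \emph{$\eta$-patch} is an open set $U\subset M$ of diameter less than $\eta$, together with an oriented $C^1$ chart $\psi$ defined near $\overline U$. We require that $\psi$ and $\psi^{-1}$ are $(1+\eta)$-Lipschitz and that $\psi(U)=Q_\ell$ for some $\ell>0$. Let $\Sigma_U\in\cR^k$ be the disc $\psi^{-1}(Y\cap Q_\ell)$, oriented by the last $j$ coordinates and with multiplicity one. Its mass is $(1+O(\eta))\ell^j$. Define $\chi_U(\by)=\chi(\psi\by)$ if all vertices of $\by\in M^{k+1}$ lie in $U$, and $\chi_U(\by)=0$ otherwise. By restriction, $\chi_U$ is a cochain on $X_\eps$ which does not depend on $\xi$.

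In what follows, constants $C$ do not depend on $\eta$ or on the patch. Terms $o(\cdot)$ refer to $n\to\infty$ with both fixed.

\begin{lemma}\label{lem:patches}
For every $T\in\cR^k$ there are finitely many disjoint $\eta$-patches $U_i$ and elements $g_i\in G$ such that $\bM(T-\sum_ig_i\Sigma_{U_i})<\eta$.
\end{lemma}
\begin{proof}
Near each point of a $C^1$ submanifold of dimension $j$ there is a chart which maps the submanifold to $Y$ and whose differential at that point is an isometry. On a small neighbourhood this chart satisfies the Lipschitz bounds. By (G1) and inner regularity, $T$ therefore agrees, up to mass $\eta/2$, with a chain which has constant multiplicity on each of finitely many disjoint compact sets, each contained in $\psi^{-1}(Y)$ for such a chart $\psi$.

Surround these compact sets by disjoint open sets $O$ in their charts, so tightly that $O\cap\psi^{-1}(Y)$ exceeds the compact set by an arbitrarily small $\cH^j$-measure. Fill $\psi(O)\cap Y$, up to arbitrarily small measure, by finitely many disjoint $j$-cubes. We take them so small that the concentric closed $m$-cubes lie in $\psi(O)$ and have diameter less than $\eta/2$. After translation along $Y$, these $m$-cubes define the patches.
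\end{proof}

\begin{lemma}\label{lem:model}
Let $U$ be an $\eta$-patch. There are sets $Z_n\subset D^k_{2\eps}$ with $\mu^{k+1}(Z_n)=o(\eps^{k(m+1)})$ such that
\[
q\Sigma_U(\by)=\chi_U(\by')\qquad\text{whenever }\by\in D^k_{2\eps}\setminus Z_n,\ \by'\in M^{k+1}\text{ and }\max_i|y_i'-y_i|\leq\delta\eps .
\]
Moreover, $\E\|q_n\Sigma_U-\chi_U\|_n\to0$.
\end{lemma}
\begin{proof}
Both sides vanish unless $y_0$ is within $3\eps$ of $U$, which we now assume. Since $D\psi$ is uniformly continuous near $\overline U$, there is $\delta'=\delta_n'\to0$ such that
\[
\|\psi\circ s_\by-\aff_{\psi\by}\|_{C^1(\Delta^k)}<\delta'\eps\andd\|\aff_{\psi\by'}-\aff_{\psi\by}\|_{C^0(\Delta^k)}<\delta'\eps .
\]
The images of all three maps lie within $4\eps$ of $\psi y_0$. Let $Z_n$ consist of the null set on which the intersections with $\Sigma_U$ fail to be finite, interior and transverse, together with the tuples satisfying one of the following conditions:
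\begin{enumerate}
\item[(a)] the origin is within $\delta'\eps$ of $\Pi\aff_{\psi\by}(\partial\Delta^k)$;
\item[(b)] $\psi y_0$ is within $4\eps$ of both $Y$ and $\partial Q_\ell$.
\end{enumerate}
The differences $\psi y_i-\psi y_0$ range over a set of measure $O(\eps^{km})$. When they are fixed, (a) confines $\psi y_0$ to a set of measure $O(\delta'\eps^k)$, and (b) confines it to a set of measure $O(\eps^{k+1})$. This bounds the measure of $Z_n$.

Let $\by\notin Z_n$. Since (b) fails, either the three images all miss $Y\cap Q_\ell$, in which case both sides vanish, or they all lie in $Q_\ell$. In the second case, the two sides are the degrees at $0$ of $\Pi\psi s_\by$ and of $\Pi\aff_{\psi\by'}$. Since (a) fails, the linear homotopies from these maps to $\Pi\aff_{\psi\by}$ have no zero on $\partial\Delta^k$. So the degrees agree.

For the last assertion, by \eqref{eq:sampling} it remains to show that $\int_{Z_n}|q\Sigma_U|\,d\mu^{k+1}=o(\eps^{k(m+1)})$. This is clear if $k=0$. Otherwise fix $\lambda>0$. If the least singular value of $D(\Pi\aff_{\psi\by})$ is at least $\lambda\eps$, then $\Pi\psi s_\by$ is injective for large $n$, so $|q\Sigma_U(\by)|\leq1$. These tuples contribute at most $\mu^{k+1}(Z_n)$. For all other tuples, $|J_\by|\ls\lambda\eps^k$ for large $n$. They contribute $\ls\lambda\eps^{k(m+1)}\bM(\Sigma_U)$ by Lemma~\ref{lem:crofton}(1). Since $\lambda$ is arbitrary, the claim follows.
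\end{proof}

Combining the two lemmas with \eqref{eq:qn}, we obtain
\begin{equation}\label{eq:model}
\limsup_{n\to\infty}\E\Big\|q_nT-\sum_ig_i\chi_{U_i}\Big\|_n\leq C\eta .
\end{equation}

For $k=0$ we have $\chi_U=1_U$ and $\#(X\cap U)/n\to\mu(U)$, so the next two lemmas are immediate. In their proofs we assume that $k\geq1$.

\subsection{Lower Bound on a Patch}

\begin{lemma}\label{lem:patch_lower}
Let $U$ be an $\eta$-patch and $g\in G$. Suppose that $\|b_n\|_n\to0$, and that $c_n=g\chi_U+\hd b_n$ on all simplices with vertices in $U$. Then
\[
\liminf_{n\to\infty}\nu_{c_n}(U)\geq(1-C\eta)\,\gamma_k^G|g|\,\ell^j\inf_U\rho^{k+1}.
\]
\end{lemma}
\begin{proof}
Put $e=\eps/(1+2\eta)$, $L=(1-\eta)\ell/e$ and $\rho_U=\inf_U\rho$. Define $\Phi:Q_L\to X$ by $\Phi(z)=x_i$ if $\psi^{-1}(ez)\in A_i$. For large $n$, the map $\Phi$ takes values in $U$. It sends sets of diameter less than $1$ to simplices, because $(1+\eta)e+2\delta\eps<\eps$. Each fibre of $\Phi$ has volume at most $(1+C\eta)/(\kappa\rho_U)$. Hence every $l$-cochain $a$ with $l\leq k$ satisfies
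\[
\int_{\cV^l\cap Q_L^{l+1}}|\Phi^*a|\leq(1+C\eta)\,\rho_U^{-(l+1)}\eps^{l-m}\,\nu_a(U).
\]
In particular, $\tilde b=\Phi^*b_n$ has $\int|\tilde b|=o(L^{j+1})$. Since $\chi$ is invariant under dilations, Lemma~\ref{lem:model} shows that $\Phi^*\chi_U=\chi$ outside a set of measure $o(L^j)$. As $\Phi^*$ commutes with $\hd$, we get
\begin{equation}\label{eq:inside}
\int_{\cV^k\cap Q_L^{k+1}}|g\chi+\hd\tilde b|\leq(1+C\eta)\,\rho_U^{-(k+1)}\eps^{-j}\,\nu_{c_n}(U)+o(L^j).
\end{equation}

For $t\in[(1-\eta)L,L-2]$, let $\tilde b_t$ equal $\tilde b$ on tuples contained in $Q_t$, and zero elsewhere. This is an $L$-correction. On tuples contained in $Q_t$ we have $\hd\tilde b_t=\hd\tilde b$, so their contribution to the integral in \eqref{eq:cell} is bounded by \eqref{eq:inside}.

The other tuples have $y_0\notin Q_{t-2}$. By \eqref{eq:moment}, the integral of $|g\chi|$ over them is at most $\gamma_k|g|(L^j-(t-2)^j)\leq C\eta|g|L^j$ for large $n$. On such a tuple, $\hd\tilde b_t$ vanishes unless exactly one vertex lies outside $Q_t$. In that case it equals, up to sign, the value of $\tilde b$ on the opposite face. For a given tuple in $\cV^k$, this happens for a set of $t$ of length at most $2$. Hence the average over $t$ of the integral of $|\hd\tilde b_t|$ over these tuples is at most $C(\eta L)^{-1}\int|\tilde b|=o(L^j)$.

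Choose $t$ for which this integral is at most its average. By \eqref{eq:cell} and Proposition~\ref{prop:cell},
\[
\gamma_k^G|g|L^j\leq(1+C\eta)\,\rho_U^{-(k+1)}\eps^{-j}\,\nu_{c_n}(U)+C\eta|g|L^j+o(L^j).
\]
Since $\eps L=(1+O(\eta))\ell$ and $\gamma_k^G>0$, the lemma follows.
\end{proof}

\subsection{Upper Bound on a Patch}

\begin{lemma}\label{lem:patch_upper}
Let $U$ be an $\eta$-patch and $g\in G$. There are random cochains $b_n$ with $\E\|b_n\|_n\to0$ and
\[
\limsup_{n\to\infty}\E\|g\chi_U+\hd b_n\|_n\leq(1+C\eta)\,\gamma_k^G|g|\,\ell^j\sup_U\rho^{k+1}.
\]
\end{lemma}
\begin{proof}
Fix $L$ and an $L$-correction $b$ for which the integral in \eqref{eq:cell} is at most $(1+\eta)\gamma_k^G|g|L^j$. Put $e=(1+2\eta)\eps$. Let $\tilde b$ be the sum of the translates of $b$ by those $z\in Y\cap L\Z^m$ for which $z+Q_L\subset Q_{\ell/e}$. These cubes are disjoint, and there are at most $(\ell/(eL))^j$ of them. The function $\chi$ is invariant under translations along $Y$. The tuples with $y_0\in Q_{\ell/e}$ outside all of these cubes have $\hd\tilde b=0$, and they contribute $o(e^{-j})$ to the integral of $|\chi|$. Hence
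\begin{equation}\label{eq:tiling}
\int_{\cV^k\cap\{y_0\in Q_{\ell/e}\}}|g\chi+\hd\tilde b|\leq(1+\eta)\gamma_k^G|g|(\ell/e)^j+o(e^{-j})
\andd\int_{\cV^{k-1}}|\tilde b|=O(e^{-j}).
\end{equation}

For large $n$, the map $\psi/e$ sends tuples near $U$ of diameter less than $(1+2\delta)\eps$ to tuples of diameter less than $1$. On $D^{k-1}_{(1+2\delta)\eps}$, define $\beta(\by)=\tilde b(\psi\by/e)$ if all vertices lie in $U$, and $\beta(\by)=0$ otherwise. If $\beta$ is nonzero on a face of $\by\in D^k_{(1+2\delta)\eps}$, then $\psi\by/e$ lies in one of the cubes $z+Q_L$, and so $\by$ lies in $U$. Thus $g\chi_U+\hd\beta$ is the pullback of $g\chi+\hd\tilde b$ on tuples contained in $U$, and it vanishes on all others.

Set $b_n(\by)=\beta(\xi_\by)$. By Lemma~\ref{lem:model}, $\chi_U(\by)=\chi_U(\xi_\by)$ unless $\xi_\by\in Z_n$. The image of $\mu|_U$ under $\psi/e$ has density at most $(1+C\eta)\eps^m\sup_U\rho$. Therefore \eqref{eq:sampling} gives
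\[
\E\|g\chi_U+\hd b_n\|_n\leq(1+C\eta)\,\eps^j\sup_U\rho^{k+1}\int_{\cV^k\cap\{y_0\in Q_{\ell/e}\}}|g\chi+\hd\tilde b|+o(1)
\]
and $\E\|b_n\|_n\ls\eps^{j+1}\int|\tilde b|$. The lemma now follows from \eqref{eq:tiling}.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Fix a small $\eta$, and take patches $U_i$ with side lengths $\ell_i$ and multiplicities $g_i$ from Lemma~\ref{lem:patches}. The measures $\|T\|$ and $\sum_i|g_i|\,\|\Sigma_{U_i}\|$ differ by less than $\eta$ in total variation. The patches have diameter less than $\eta$, and $\varphi$ and $\rho$ are uniformly continuous. Hence
\begin{equation}\label{eq:riemann}
\sum_i|g_i|\,\ell_i^j\,\inf_{U_i}\varphi\,\inf_{U_i}\rho^{k+1}\longrightarrow\int\varphi\,\rho^{k+1}\,d\|T\|\qquad\text{as }\eta\to0,
\end{equation}
and the same holds with suprema in place of infima.

For (1), suppose that $c_n\to T$. By Markov's inequality, for each $n$ there is a value of $\xi$ at which both $\bF_n(c_n-q_nT)$ and the norm in \eqref{eq:model} are at most three times their means. This gives cochains $b_n$ and $r_n$ with
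\[
c_n-r_n=\sum_ig_i\chi_{U_i}+\hd b_n,\qquad\|b_n\|_n\to0,\qquad\limsup\|r_n\|_n\leq C\eta .
\]
The patches are disjoint, so Lemma~\ref{lem:patch_lower} applies to $c_n-r_n$ on each of them. Summing, we obtain
\[
\liminf_{n\to\infty}\int\varphi\,d\nu_{c_n}\geq(1-C\eta)\,\gamma_k^G\sum_i|g_i|\,\ell_i^j\,\inf_{U_i}\varphi\,\inf_{U_i}\rho^{k+1}-C\eta\max\varphi .
\]
Now let $\eta\to0$ and use \eqref{eq:riemann}.

For (2), let $b_n^\eta$ be the sum over the patches of the cochains from Lemma~\ref{lem:patch_upper}. Then $\E\|b_n^\eta\|_n\to0$, and by \eqref{eq:model},
\[
\limsup_{n\to\infty}\E\|q_nT+\hd b_n^\eta\|_n\leq(1+C\eta)\,\gamma_k^G\sum_i|g_i|\,\ell_i^j\sup_{U_i}\rho^{k+1}+C\eta .
\]
The right-hand side tends to $\gamma_k^G\,\bM_\rho(T)$ as $\eta\to0$. We therefore take $b_n=b_n^{\eta_n}$, where $\eta_n\to0$ sufficiently slowly.

It remains to choose $\xi$. Write $c_n(\xi)=q_nT+\hd b_n$, and let $q_n'$ and $\E'$ refer to an independent copy of $\xi$. The approximating cochain in \eqref{eq:model} does not depend on $\xi$, and $\eta$ is arbitrary, so $\E\,\E'\|q_nT-q_n'T\|_n\to0$. Hence there are positive numbers $t_n\to0$ with $\E\,\E'\bF_n(c_n(\xi)-q_n'T)\leq t_n^2$. On a set of $\xi$ of positive probability,
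\[
\|c_n(\xi)\|_n+t_n^{-1}\,\E'\bF_n\big(c_n(\xi)-q_n'T\big)\leq\E\|c_n\|_n+t_n .
\]
For any such choice we have $c_n\to T$ and $\limsup\|c_n\|_n\leq\gamma_k^G\,\bM_\rho(T)$. Part (1) supplies the matching lower bound.
\end{proof}

\appendix
\section{Notation and Conventions}\label{app:notation}

\begin{center}\small
\begin{tabular}{@{}p{0.24\textwidth}p{0.55\textwidth}l@{}}
\toprule
Symbol & Description & Defined in\\
\midrule
$|c|_1$, $\|c\|_n$, $\bM_\rho$ & Counting norm, its rescaling, and weighted mass. & \eqref{eq:norms}\\
$h^k(X_\eps)$, $h^k(M)$ & Discrete and continuum Cheeger constants. & \eqref{eq:cheeger}\\
$\cR^k$, $\bF$, $d$, $\Fill$ & Chains of codimension $k$, flat norm, signed boundary, and filling mass. & Section~\ref{sec:prelim}\\
$K_h$, $\tau^*$, $\cP$ & Triangulation, dual cell, and duality map. & Section~\ref{ssec:dual}\\
$\nu_c$, $\bF_n$ & Mass measure and flat norm of a cochain. & Section~\ref{sec:discretization}\\
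$A_i$, $\delta$, $\xi$, $\kappa$ & Sample cells, their relative size, perturbed vertices, and $n\eps^m$. & Section~\ref{sec:discretization}\\
$s_\by$, $q$, $q_n$, $\alpha_n$ & Projected simplex, intersection maps, and dual class. & Section~\ref{sec:discretization}\\
$j$, $\Pi$, $Y$, $\chi$ & The number $m-k$, a projection, its kernel, and the model cocycle. & Section~\ref{ssec:gamma}\\
$\gamma_k$, $\gamma_k^G$ & Euclidean moment and cell constant. & \eqref{eq:moment}, \eqref{eq:cell}\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}\small

\bibitem{abo} G.~Alberti, S.~Baldo, and G.~Orlandi. Variational convergence for functionals of Ginzburg--Landau type. \emph{Indiana Univ. Math. J.} 54, 2005.

\bibitem{app} E.~Arias-Castro, B.~Pelletier, and P.~Pudlo. The normalized graph cut and Cheeger constant: from discrete to continuous. \emph{Adv. in Appl. Probab.} 44, 2012.

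\bibitem{calder-gt} J.~Calder and N.~Garc\'ia Trillos. Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs. \emph{Appl. Comput. Harmon. Anal.} 60, 2022.

\bibitem{canevari-orlandi} G.~Canevari and G.~Orlandi. Topological singular set of vector-valued maps, II: $\Gamma$-convergence for Ginzburg--Landau type functionals. \emph{Arch. Ration. Mech. Anal.} 241, 2021.

\bibitem{cfp} M.~Caselli, M.~Freguglia, and N.~Picenni. A nonlocal approximation of the area in codimension two. Preprint, 2024. See also: Another look at a notion of fractional mass in codimension two. arXiv:2607.00810, 2026.

\bibitem{dhk} T.~K. Dey, A.~N. Hirani, and B.~Krishnamoorthy. Optimal homologous cycles, total unimodularity, and linear programming. \emph{SIAM J. Comput.} 40, 2011.

\bibitem{dikstein-dinur} Y.~Dikstein and I.~Dinur. Coboundary and cosystolic expansion without dependence on dimension or degree. ECCC Report TR23-043, 2023.

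\bibitem{edelsbrunner-grayson} H.~Edelsbrunner and D.~R. Grayson. Edgewise subdivision of a simplex. \emph{Discrete Comput. Geom.} 24, 2000.

\bibitem{ejz} M.~Eidi, J.~Jost, and D.~Zhang. From the discrete to the continuous, from simplicial complexes to Riemannian manifolds. Approximating flows and cuts on manifolds by discrete versions. arXiv:2512.05319, 2025.

\bibitem{federer} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{fleming} W.~H. Fleming. Flat chains over a finite coefficient group. \emph{Trans. Amer. Math. Soc.} 121, 1966.

\bibitem{gtmt} N.~Garc\'ia Trillos, R.~Murray, and M.~Thorpe. From graph cuts to isoperimetric inequalities: convergence rates of Cheeger cuts on data clouds. \emph{Arch. Ration. Mech. Anal.} 244, 2022.

\bibitem{gts} N.~Garc\'ia Trillos and D.~Slep\v{c}ev. Continuum limit of total variation on point clouds. \emph{Arch. Ration. Mech. Anal.} 220, 2016.

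\bibitem{gtsblb} N.~Garc\'ia Trillos, D.~Slep\v{c}ev, J.~von Brecht, T.~Laurent, and X.~Bresson. Consistency of Cheeger and ratio graph cuts. \emph{J. Mach. Learn. Res.} 17, 2016.

\bibitem{gromov} M.~Gromov. Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry. \emph{Geom. Funct. Anal.} 20, 2010.

\bibitem{guth} L.~Guth. Minimax problems related to cup powers and Steenrod squares. \emph{Geom. Funct. Anal.} 18, 2009.

\bibitem{hausmann} J.-C. Hausmann. On the Vietoris--Rips complexes and a cohomology theory for metric spaces. In \emph{Prospects in Topology}, Ann. of Math. Stud. 138, 1995.

\bibitem{kahle} M.~Kahle. Random geometric complexes. \emph{Discrete Comput. Geom.} 45, 2011.

\bibitem{kangasniemi} I.~Kangasniemi. A Bourgain--Brezis--Mironescu-type characterization for Sobolev differential forms. arXiv:2406.19834, 2024.

\bibitem{kozlov-meshulam} D.~N. Kozlov and R.~Meshulam. Quantitative aspects of acyclicity. arXiv:1802.03210, 2018.

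\bibitem{latschev} J.~Latschev. Vietoris--Rips complexes of metric spaces near a closed Riemannian manifold. \emph{Arch. Math.} 77, 2001.

\bibitem{lee-maggs} D.~Lee and K.~Maggs. The geometry of cochains on sampled Vietoris--Rips complexes. arXiv:2608.11137, 2026.

\bibitem{linial-meshulam} N.~Linial and R.~Meshulam. Homological connectivity of random 2-complexes. \emph{Combinatorica} 26, 2006.

\bibitem{meshulam-wallach} R.~Meshulam and N.~Wallach. Homological connectivity of random $k$-dimensional complexes. \emph{Random Structures Algorithms} 34, 2009.

\bibitem{muller-penrose} T.~M\"uller and M.~D. Penrose. Optimal Cheeger cuts and bisections of random geometric graphs. \emph{Ann. Appl. Probab.} 30, 2020.

\bibitem{muller-stehlik} T.~M\"uller and M.~Stehl\'ik. On the contractibility of random Vietoris--Rips complexes. \emph{Discrete Comput. Geom.} 69, 2023.

\bibitem{pagliari} V.~Pagliari. Halfspaces minimise nonlocal perimeter: a proof via calibrations. \emph{Ann. Mat. Pura Appl.} 199, 2020.

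\bibitem{skm} J.~Steenbergen, C.~Klivans, and S.~Mukherjee. A Cheeger-type inequality on simplicial complexes. \emph{Adv. in Appl. Math.} 56, 2014.

\bibitem{sullivan} J.~M. Sullivan. \emph{A Crystalline Approximation Theorem for Hypersurfaces}. PhD thesis, Princeton University, 1990.

\bibitem{white-deformation} B.~White. The deformation theorem for flat chains. \emph{Acta Math.} 183, 1999.

\bibitem{white-rectifiability} B.~White. Rectifiability of flat chains. \emph{Ann. of Math.} 150, 1999.

\end{thebibliography}

\end{document}
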